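\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[Higher order repulsion of Gaussian critical points]{Higher order repulsion and attraction of planar Gaussian critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $k$-th factorial moment of the number of critical points of a smooth non-degenerate planar Gaussian field in a disc of small radius $\rho$. For $n^2-n/2\le k\le n^2$, $k\ne3$, it is equivalent to a constant times $\rho^{n(n+1)(n+5)/6}$, and for every $k$ it decays with exponent $k^{3/2}/6+O(k)$. Compared with a Poisson process, the critical points are strongly attractive at the orders $4,6,9,16$, neutral at the orders $2,8,15,25$, and strongly repulsive at all other orders. Extrema and saddle points are strongly repulsive at every order. Neither isotropy nor stationarity is assumed.

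\smallskip
{\bf Key words:} Gaussian fields; critical points; factorial moments; Kac-Rice formula; repulsion.

\smallskip
{\bf AMS Classification:} 60G60, 60G15, 60G55
\end{abstract}
\maketitle

\section{Introduction}

This paper is about small clusters of critical points of a smooth planar Gaussian field. Critical points have been proposed as a model of repulsive point process \cite{LL}. One way to test such a model is to ask how often $k$ of its points fall in the same small disc. If $\N_\rho$ counts the points in the disc $B_\rho$ with centre $0$ and radius $\rho$, put
\[
\mathsf R_k(\rho)=\frac{\E[\N_\rho^{(k)}]}{\E[\N_\rho]^k},\qquad N^{(k)}=N(N-1)\cdots(N-k+1).
\]
This ratio equals $1$ for a Poisson process. We call the process \emph{strongly repulsive at order $k$} if $\mathsf R_k(\rho)\to0$ as $\rho\to0$, \emph{strongly attractive} if $\mathsf R_k(\rho)\to\infty$, and \emph{neutral} if the ratio stays between two positive constants.

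Our starting point is the main theorem of Ladgham and Lachi\`eze-Rey \cite{LL}, which treats $k=2$ for smooth stationary isotropic fields. They show that the second factorial moment has order $\rho^4$ for critical points, with an explicit constant, order $\rho^7$ for extrema, and order $\rho^7|\ln\rho|$ for saddles. Before them, Beliaev, Cammarota and Wigman \cite{BCW19} had studied pairs for the random plane wave, and had conjectured for that field that the ratio is bounded at every order.

We treat all orders, for every smooth field with non-degenerate derivatives at the origin. We decide for each $k$ which of the three behaviours occurs, for critical points, for extrema and for saddles. The ratio for critical points turns out to be unbounded exactly when $k\in\{4,6,9,16\}$. We also find an asymptotic equivalent of the $k$-th factorial moment for a set of orders of density $1/4$. This set contains all squares in the case of critical points, and all triangular numbers in the case of saddles.

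The Kac-Rice formula serves only to replace the field by a random polynomial, an idea of Gass and Stecconi \cite{GS}. We then restrict the polynomial to parallel lines crossing $B_\rho$. If there are many critical points in $B_\rho$, the critical values of these restrictions hardly change from one line to the next. We bound the probability of this event one line at a time.

Section \ref{s:tools} contains the assumptions and two deterministic tools, and Section \ref{s:KR} the reduction to polynomials. The main theorem is stated and discussed in Section \ref{s:main}, and proved in Section \ref{s:proofs}.

\section{Assumptions and tools}\label{s:tools}

Fix $k\ge2$ and put $D=2k$. We write $\N^c_\rho(f)$, $\N^e_\rho(f)$, $\N^s_\rho(f)$ for the numbers of critical points, extrema and saddles of $f$ in $B_\rho$.

\begin{assumption}\label{ass}
The centred Gaussian field $\psi$ is a.s.\ of class $\mathcal C^{D}$ on a neighbourhood of $0\in\R^2$, and the vector $(\partial^\alpha\psi(0))_{1\le|\alpha|\le D}$ is non-degenerate.
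\end{assumption}

\begin{ex}
A smooth stationary field satisfies the assumption if the support of its spectral measure contains an open set, or $k$ circles centred at $0$. Indeed no non-zero polynomial of degree at most $D$ without constant term vanishes on such a set. The Bargmann-Fock field is thus covered for every $k$. The random plane wave is not.
\end{ex}

We study $M_k^\star(\rho)=\E[\N_\rho^\star(\psi)^{(k)}]$ for $\star\in\{c,e,s\}$ and small $\rho$. We write $A\lesssim B$ for $A\le CB$, $A\asymp B$ for $A\lesssim B\lesssim A$, and $A\lessapprox B$ for $A\le C|\ln\rho|^CB$. Lebesgue measure is denoted by $|\cdot|$.

Let $\mathcal P$ be the space of real polynomials $F(x,y)$ of degree at most $D$, modulo constants. Let $F_j$ be the homogeneous part of degree $j$, let $\|F_j\|$ be its maximal modulus on the unit circle, and put
\[
\|F\|=\max_{1\le j\le D}\|F_j\|,\qquad \U=\{F\in\mathcal P:\|F\|\le1\}.
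\]

\subsection{Semialgebraic sets}
All semialgebraic sets and maps below are described by boundedly many polynomials of bounded degree. We use the following standard facts \cite{vdD}. Such sets have boundedly many connected components. In a semialgebraic family of non-empty sets one can choose a point semialgebraically. The domain of a semialgebraic function of one variable splits into boundedly many intervals on which it is continuous and monotone.

\begin{lemma}\label{l:jac}
Let $E\subset\R^s$ and $\Phi:E\to\C^s$ be semialgebraic. If $|\Phi_i|\le\eta_i$ for each $i$ and $|\det(\partial_l\Phi_i)|\ge J$ a.e., then $|E|\lesssim\eta_1\cdots\eta_s/J$.
\end{lemma}

\begin{proof}
Replacing each $\Phi_i$ by its real or imaginary part gives $2^s$ real maps. By multilinearity, at almost every point one of them has Jacobian at least $2^{-s}J$ in modulus. Regular points are isolated in their fibre, so a fibre contains boundedly many of them. The area formula gives the bound.
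\end{proof}

\subsection{Dominant degree}
Fix $3D+2$ rotated coordinate systems with pairwise non-parallel $x$-axes. A form $H$ of degree at most $D$ is determined by its values in $D+1$ directions. Hence there is $c_0>0$ such that $|H(1,0)|\ge c_0\|H\|$ in all but at most $D$ systems, and we call such systems \emph{adapted} to $H$. Likewise, the ordinate of a given $\xi\in\C^2$ has modulus $\gtrsim|\xi|$ in all systems but at most one. So some system suits any three given forms and one given vector.

We discard a null subset of $\mathcal P$ once and for all. Then $F$ has at most $(D-1)^2$ critical points, all non-degenerate, and none lies on $\partial B_t$ for $t$ dyadic, that is, $t\in2^{\mathbb Z}$. In each of our coordinate systems these points have distinct ordinates, $F$ contains the monomial $x^D$, and $F_x(\cdot,y)$ has simple zeros for all but finitely many $y$.

Say that the degree $m$ \emph{dominates at scale $t$} if $\sum_{j\ne m}t^j\|F_j\|\le\varepsilon_0 t^m\|F_m\|$.

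\begin{lemma}\label{l:dom}
One can choose $\varepsilon_0,c_1\in(0,1)$ and $L>1$, depending only on $D$, with the following properties.
\begin{itemize}
\item[(a)] Every interval $[t,Lt]$ contains a dyadic scale at which some degree dominates. The dominant degree is non-decreasing in the scale.
\item[(b)] Let $m$ dominate at scale $t$, in coordinates adapted to $F_m$. Let $1\le i\le m$ and $y\in\C$, $|y|\le c_1t$. Then $\partial_x^iF(\cdot,y)$ has exactly $m-i$ zeros $\zeta$ in the complex disc $|x|\le t$, all interior, and $|\partial_x^iF(x,y)|\asymp\|F_m\|\prod_\zeta|x-\zeta|$ on this disc.
\item[(c)] If $m$ dominates at a dyadic scale $t$, then $|\N_t^e(F)-\N_t^s(F)|\le m-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $i\ne j$, the ratio of $t^i\|F_i\|$ to $t^j\|F_j\|$ lies in $[\varepsilon_0/D,D/\varepsilon_0]$ for boundedly many dyadic $t$. At any other dyadic scale some degree dominates. It maximises $t^j\|F_j\|$, which gives the monotonicity.

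For (b) and (c), take adapted coordinates and normalise so that $t=\|F_m\|=1$. On $1/2\le|x|\le1$,
\[
\partial_x^iF=\tfrac{m!}{(m-i)!}F_m(1,0)\,x^{m-i}\,(1+O(\varepsilon_0+c_1)).
\]
Rouch\'e's theorem counts the zeros. The maximum principle, applied to $\partial_x^iF/\prod(x-\zeta)$ and to its inverse, completes (b).

On the unit circle, $F_x$ is an $O(\varepsilon_0)$ perturbation of $\partial_xF_m$, which ranges over a compact set of non-zero trigonometric polynomials of degree at most $m-1$. By Hurwitz's theorem $F_x$ has at most $2m-2$ zeros on the circle if $\varepsilon_0$ is small. So the winding number of $\nabla F$, which is $\N^e_1-\N^s_1$, has modulus at most $m-1$.
\end{proof}

\section{The Kac-Rice formula}\label{s:KR}

If $(\nabla\psi(z_i))_{i\le k}$ is non-degenerate for distinct $z_i\in B_\rho$, with density $\phi_z$, then \cite[Theorems 6.3 and 6.4]{AW} give $M^\star_k(\rho)=\int_{B_\rho^k}K_\psi(z)\,dz$, where
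\[
K_\psi(z)=\phi_z(0)\,\E\Big[\prod_{i=1}^k|\det\nabla^2\psi(z_i)|\,\mathbf 1_{\{\nabla^2\psi(z_i)\text{ has type }\star\}}\,\Big|\,\nabla\psi(z_1)=\dots=\nabla\psi(z_k)=0\Big].
\]
The same formula with one point gives $\E[\N^\star_\rho(\psi)]\asymp\rho^2$. The next statement is a variant of the comparison principle of \cite{GS}.

\begin{proposition}\label{p:red}
Let $\Psi\in\mathcal P$ be the Taylor polynomial of $\psi$ at $0$. Under Assumption \ref{ass},
\[
M_k^\star(\rho)\sim\E[\N^\star_\rho(\Psi)^{(k)}]\asymp\big|\{F\in\U:\N_\rho^\star(F)\ge k\}\big|.
\]
\end{proposition}

\begin{proof}
Kergin interpolation at $D$ points (\cite{Ker}, \cite[Section 2]{GS}) maps $\mathcal C^{D-1}$ vector fields linearly to polynomial ones of degree at most $D-1$. It preserves the values at the points, and the first derivatives at repeated points. It maps gradients to gradients, depends continuously on the points, and is the Taylor expansion when they coincide.

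Apply it to $\nabla\psi$ at $z_1,z_1,\dots,z_k,z_k$. We get a Gaussian element of $\mathcal P$ with the same gradients and Hessians as $\psi$ at the $z_i$. Its covariance tends to that of $\Psi$, uniformly over $z\in B_\rho^k$. So for any $\varepsilon>0$ and small $\rho$ it has a density $p_z$, and
\[
(1-\varepsilon)p_0((1+\varepsilon)F)\le p_z(F)\le(1+\varepsilon)p_0((1-\varepsilon)F),
\]
where $p_0$ is the density of $\Psi$. Interpolation also shows that $F\mapsto(\nabla F(z_i))_i$ is onto for distinct $z_i$, so the Kac-Rice formula applies.

Now $K_\psi(z)$ and $K_\Psi(z)$ are the integrals, over the kernel of this map, of the same non-negative homogeneous function against $p_z$ and $p_0$. Hence $K_\psi=(1+O(\varepsilon))K_\Psi$. Finally $\N_\rho^\star(\Psi)$ is bounded, and $\{\N^\star_\rho\ge k\}$ is a cone, whose Gaussian measure is comparable to its volume in $\U$.
\end{proof}

\section{Higher order}\label{s:main}

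Put
\[
\kappa(n)=\sum_{j=1}^n(j+1)(n+1-j)=\frac{n(n+1)(n+5)}6 .
\]
For $n\ge2$ and $\ell=(n-1)^2+q$ with $q\ge1$, put
\[
\beta(n,\ell)=\kappa(n-1)+\frac{(n+2)(n^2+n-3)}{3n(n-1)}\,q+\Big(\frac q{n-1}-1\Big)_+ .
\]

\begin{theorem}\label{t:main}
Let $k\ge2$ and let $\psi$ satisfy Assumption \ref{ass}. As $\rho\to0$,
\begin{equation}\label{e:class}
\frac{M^c_k(\rho)}{\E[\N^c_\rho]^k}\quad
\begin{cases}\to\infty&\text{if }k\in\{4,6,9,16\},\\ \asymp1&\text{if }k\in\{2,8,15,25\},\\ \to0&\text{otherwise.}\end{cases}
\end{equation}
Let $n=\lceil\sqrt k\,\rceil$. There are constants $C_k^c\in(0,\infty)$ such that
\begin{align}
M_k^c(\rho)&\sim C_k^c\,\rho^{\kappa(n)}&&\text{if }k\ge n^2-n/2\text{ and }k\ne3,\label{e:flat}\\
\rho^{\beta(n,k)}\lesssim M^c_k(\rho)&\lessapprox\rho^{\beta(n,k)}&&\text{if }k\in\{n^2-n,\ n^2-n+1\},\label{e:pronic}\\
\rho^{\kappa(n)}\lesssim M_k^c(\rho)&\lessapprox\rho^{\min(\beta(n,k),\kappa(n))}&&\text{for every }k.\label{e:all}
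\end{align}
Extrema and saddles are strongly repulsive at order $k$. If $\nu$ is the least integer with $\nu(\nu+1)/2\ge k$, then
\begin{align}
\rho^{\kappa(\nu+1)}\lesssim M_k^\star(\rho)&\lesssim\rho^{\kappa(\nu-1)}&&\text{for }\star\in\{e,s\}\text{ and every }k,\label{e:types}\\
M^s_k(\rho)&\sim C^s_k\,\rho^{\kappa(\nu)}&&\text{if }k\ge\tfrac{\nu(\nu+1)}2-\tfrac{\nu+2}4\text{ and }k\ne2,\label{e:saddle}\\
M^e_5(\rho)&\sim C_5^e\,\rho^{16},\label{e:five}
\end{align}
again with constants in $(0,\infty)$.
\end{theorem}

\begin{remark}
The constant in front of $\rho^{\kappa(n)}$ is
\begin{equation}\label{e:const}
C_k^\star=\varphi_n(0)\int\E\big[\N_1^\star(Q+\Psi_{n+1})^{(k)}\,\big|\,\Psi_1=\dots=\Psi_n=0\big]\,dQ ,
\end{equation}
with $n=\nu$ in \eqref{e:saddle} and $n=3$ in \eqref{e:five}. Here $Q$ ranges over polynomials of degree at most $n$ modulo constants, and $\varphi_n$ is the density of $\Psi_1+\dots+\Psi_n$. A typical cluster thus comes from a point where all derivatives of orders $1$ to $n$ nearly vanish.
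\end{remark}

\begin{remark}\label{r:two}
By Proposition \ref{p:red}, the order of magnitude of $M_k^\star$ does not depend on the field. Applying the theorem of \cite{LL} to the Bargmann-Fock field, we get $M_2^c\asymp\rho^4$, $M_2^e\asymp\rho^7$ and $M_2^s\asymp\rho^7|\ln\rho|$ under Assumption \ref{ass}.
\end{remark}

\begin{ex}
For the Bargmann-Fock field, $M_k^c(\rho)=\rho^{a_k+o(1)}$ with
\[
\begin{array}{c|ccccccccccc}
k&2&3,4&6&7&8,9&12&13&14,15,16&20&21&23,24,25\\\hline
a_k&4&7&12&15&16&49/2&83/3&30&213/5&46&50
\end{array}
\]
The attraction at order $6$ is due to a logarithmic factor, see \eqref{e:six}.
\end{ex}

\subsection{Discussion and related literature}
Pairs of critical points of isotropic fields are also studied in \cite{BCW20} and, in any dimension, in \cite{AD}. Muirhead \cite{Mui} bounds the second moment without isotropy. At higher orders, the earlier moment estimates that we know of for planar fields concern finiteness: \cite{BMM} for $k=3$, and \cite{GS,AL23} for all $k$. On the line the exponent is $k(k+1)/2$ by \cite{AL21}, so there is repulsion at every order.

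Theorem \ref{t:main} does not give the exact exponent for every $k$. Outside \eqref{e:flat} and \eqref{e:pronic}, the two exponents in \eqref{e:all} are both $k^{3/2}/6+O(k)$, but in general they differ. The same is true of \eqref{e:types}, with $(2k)^{3/2}/6+O(k)$. Closing these gaps remains open here.

Some ingredients of the proof are classical in singularity theory. These are the polar curve $\{F_x=0\}$, the Lyashko-Looijenga map sending a polynomial to its critical values, and the real deformations of A'Campo and Gusein-Zade \cite{AC,GZ}, on which our examples are modelled.

\section{Proofs}\label{s:proofs}

By Proposition \ref{p:red}, we have to estimate volumes in $\U$. For $2\le n<D$ put
\[
r_n(F)=\max_{1\le j\le n}\|F_j\|^{1/(n+1-j)},
\]
so that $|\{F\in\U:r_n(F)\le r\}|\asymp r^{\kappa(n)}$ for $r\le1$.

\subsection{Conditioning}
Fix $t_0\le1/2$. Let $\mathcal K_m$ be the class of real polynomials $P=\sum_{i\le D}p_ix^i$ with the following properties, all implicit constants being fixed. The coefficients $p_1,\dots,p_D$ are bounded. For $1\le i\le m$, $P^{(i)}$ has exactly $m-i$ zeros $\zeta$ in the complex disc $|x|\le t_0$, and $|P^{(i)}(x)|\asymp\prod_\zeta|x-\zeta|$ there. Call $x_1,\dots,x_{m-1}$ the zeros of $P'$ in the disc, and put $V(P)=\prod_{i<j}|x_i-x_j|\le1$.

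The following lemma is proved in Section \ref{s:last}. The coefficients that are not mentioned in it are fixed arbitrarily, and $\lessapprox$ hides a power of $\ln(2/\delta)$.

\begin{lemma}\label{l:LL}
Let $m\ge2$, $1\le s\le m-1$, $0<\delta\le1$ and $\omega_1,\dots,\omega_{m-1}\in\C$.
\begin{itemize}
\item[(a)] The set of $(p_0,\dots,p_{s-1})$ such that $P\in\mathcal K_m$ and $\prod_i|P(x_i)-\omega_i|\le\delta^{m(m-1)}$ for some labelling of the $x_i$ has measure $\lessapprox\delta^{\sum_{0\le i<s}(m-i)}$.
\item[(b)] For $s=m-1$, the part of this set where $V(P)\ge v$ has measure $\lessapprox\delta^{m(m-1)}/v$.
\item[(c)] For $s\ge2$, the set of $(p_1,\dots,p_{s-1})$ such that $P\in\mathcal K_m$ and $V(P)\le\delta^{\binom{m-1}2}$ has measure $\lessapprox\delta^{\sum_{1\le i<s}(m-i)}$.
\item[(d)] The set of $(p_1,\dots,p_{m-1})$ such that $P\in\mathcal K_m$, $V(P)\le\delta^{\binom{m-1}2}$ and $\min_i|x_i|\le\sigma$ has measure $\lessapprox\sigma\,\delta^{(m-2)(m+1)/2}$.
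\end{itemize}
\end{lemma}

All our upper bounds come from the next estimate.

\begin{proposition}\label{p:loc}
Let $2\le n<D$ and $\ell>(n-1)^2$, and fix the $F_j$ with $j>n+1$. The set of $(F_1,\dots,F_{n+1})$ such that $F\in\U$, $r_n(F)>1/2$ and $\N^c_\rho(F)\ge\ell$ has measure $\lessapprox\rho^{\beta(n,\ell)}$, uniformly in the fixed parts.
\end{proposition}

\begin{proof}
\emph{Step 1: scales.} Some $j\le n$ has $\|F_j\|\ge2^{-n}$. By Lemma \ref{l:dom}(a), a degree $m$ dominates at a dyadic scale $t_0\in[2^{-n-1}/L,2^{-n-1}]$. Necessarily $m\le n$ and $\|F_m\|\asymp1$. Also, a degree $m_1\le m$ dominates at a dyadic scale $t_1\in[3\rho/c_1,3L\rho/c_1]$.

Rotations preserve degrees and volumes. After splitting into boundedly many cases, we may assume that $m$ and $t_0$ are given and that the coordinates are adapted to $F_m$ and $F_{m_1}$. Since $F$ has a critical point in $B_\rho$, Lemma \ref{l:dom}(b) gives $m_1\ge2$, and then
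\begin{equation}\label{e:near}
F_x(\cdot,y)\text{ has a zero of modulus }O(\rho)\text{ for all }y\in\C,\ |y|\le3\rho .
\end{equation}
The same lemma shows that $F(\cdot,y)\in\mathcal K_m$ for $y\in[-\rho,\rho]$.

\emph{Step 2: choice of lines.} Let $x_i(y)$, $1\le i\le m-1$, be the zeros of $F_x(\cdot,y)$ in $|x|\le t_0$, and put $u_i(y)=F(x_i(y),y)$. The symmetric function $W(y)=\prod_iF_y(x_i(y),y)$ is holomorphic and bounded on $|y|<c_1t_0$. It has at least $\ell$ zeros in $(-\rho,\rho)$, so $|W|\lesssim\rho^\ell$ on this interval.

Split $(-\rho,\rho)$ into boundedly many intervals on which the $x_i$ are distinct and analytic and each $|u_i'|=|F_y(x_i(y),y)|$ is monotone. Split further into $O(|\ln\rho|)$ intervals on which each $|u_i'|+\rho^\ell$ varies by a factor at most $2$. On any of these, $\prod_i\sup|u_i'|\lesssim\rho^\ell$. One of them contains $n+2$ points $y_0,\dots,y_{n+1}$ of the grid $h\mathbb Z$, where $h=\rho/|\ln\rho|^2$. Therefore
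\begin{equation}\label{e:prod}
\prod_{i=1}^{m-1}|u_i(y_j)-u_i(y_0)|\lesssim\rho^{\ell+m-1},\qquad1\le j\le n+1 .
\end{equation}
Put $P_j=F(\cdot,y_j)$, and number the points so that $V(P_0)$ is the least of the $V(P_j)$. The number of possible tuples $(y_j)$ is $\lessapprox1$, so we may fix one.

\emph{Step 3: one line at a time.} With $y_l=0$ for $l>n+1$, write
\[
F(x,y)=\sum_{j=0}^DA_j(x)\prod_{l<j}(y-y_l),\qquad A_j(x)=\sum_{i\le D-j}a_{ij}x^i .
\]
This change of coefficients is unipotent and triangular for the total degree. The $a_{ij}$ with $i+j>n+1$ are fixed, and $a_{00}$ plays no role. The others are bounded, and we treat them as independent uniform variables on a large interval. The polynomial $P_j$ depends only on $A_0,\dots,A_j$, and $A_j$ enters it with a factor of modulus at least $h^j$.

Let $\Omega_0$ be the event that $P_0\in\mathcal K_m$ and $P_0'$ has a zero of modulus $O(\rho)$. For $j\ge1$, let $\Omega_j$ be the event that $P_0,P_j\in\mathcal K_m$, $V(P_j)\ge V(P_0)$, and \eqref{e:prod} holds for some labelling. It suffices to bound $\PP(\bigcap_j\Omega_j)$. Write $\PP_j$ for the probability given $A_0,\dots,A_{j-1}$, and put
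\[
w_m=\frac{\ell+m-1}{m(m-1)},\qquad S_s(m)=w_m\sum_{0\le i<\min(s,m-1)}(m-i).
\]
Lemma \ref{l:LL}(a) with $\delta\asymp\rho^{w_m}$ gives
\begin{equation}\label{e:node}
\PP_j(\Omega_j)\lessapprox\rho^{S_s(m)-js},\qquad1\le s\le n+2-j .
\end{equation}

The first three lines are treated together. For $m\ge3$ and $\rho^C\le v\le1$, parts (d) and (b) of the lemma give
\begin{equation}\label{e:v}
\begin{aligned}
\PP(\Omega_0,\ V(P_0)\le v)&\lessapprox\rho\,v^{\frac{m+1}{m-1}},\\
\PP_j(\Omega_j)&\lessapprox\rho^{\ell+m-1-j(m-1)}/v\qquad\text{on }\{V(P_0)\ge v\},\quad j=1,2 .
\end{aligned}
\end{equation}
For $v=v_*:=\rho^{w_m\binom{m-1}2}$ the second bound holds whatever $V(P_0)$ is, by \eqref{e:node} with $s=m-1$. Sum over the event $\{V(P_0)\le v_*\}$ and the dyadic ranges of $V(P_0)$ above $v_*$. Since $\frac{m+1}{m-1}\le2$, the term $v=v_*$ is the largest, and
\[
\PP(\Omega_0\cap\Omega_1\cap\Omega_2)\lessapprox\rho^{1+3S_{m-1}(m)-S_1(m)-3(m-1)} .
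\]
This also holds for $m=2$, where $V=1$, by Lemma \ref{l:LL}(d) and \eqref{e:node}.

Now use \eqref{e:node} with $s=n+1-j$ for $3\le j\le n$, and with $s=1$ for $j=n+1$. Writing $S_s=S_s(m)$, the total exponent is at least
\begin{equation}\label{e:total}
1+3S_{n-1}-S_1-3(n-1)+\sum_{j=3}^n\big(S_{n+1-j}-j(n+1-j)\big)+(S_1-n-1)_+ .
\end{equation}

\emph{Step 4: the worst case is $m=n$.} For $n=2$ there is no other case. For $n\ge3$ the term $-S_1$ cancels against the term $j=n$, so it is enough to show that $S_s(m)\ge S_s(n)$ for $s\le n-1$. The quantities
\[
S_1(m)=1+\frac\ell{m-1},\qquad S_{m-1}(m)=\frac{\ell+m+1}2+\frac{\ell-1}m
\]
are non-increasing in $m\le n$, because $\ell-1\ge n(n-1)/2$. This settles $s=1$ and $s\ge m-1$. The other values follow, since $(S_s(m)-S_s(n))/s$ is affine in $s$ on $[1,m-1]$.

For $m=n$ and $w=w_n=1+\frac q{n(n-1)}$, the expression \eqref{e:total} equals
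\begin{equation}\label{e:lattice}
1+\sum_{\substack{0\le i\le n-2,\ j\ge0\\1\le i+j\le n}}\big((n-i)w-j\big)+(nw-n-1)_+ .
\end{equation}
Without its last term this is affine in $w$. Its value at $w=1$ is $\kappa(n-1)$, and its slope is $\sum_{p=2}^np(p+1)-n=(n+2)(n^2+n-3)/3$. Hence \eqref{e:lattice} equals $\beta(n,\ell)$.
\end{proof}

\subsection{Upper bounds in Theorem \ref{t:main}}\label{s:upper}
Let $2\le n<D$. Put $\ell=k$ if $\star=c$, and $\ell=2k-n+1$ if $\star\in\{e,s\}$. Assume that $\ell>(n-1)^2$. We claim that for dyadic $r\in[\rho,1]$,
\begin{equation}\label{e:shell}
\big|\{F\in\U:\N^\star_\rho(F)\ge k,\ r/2<r_n(F)\le r\}\big|\lesssim r^{\kappa(n)}(\rho/r)^{\beta(n,\ell)}\ln^C(2r/\rho).
\end{equation}
This is trivial unless $\rho'=\rho/r$ is small. The polynomial $G=r^{-n-1}F(r\,\cdot)$ lies in $\U$, and satisfies $r_n(G)>1/2$ and $\N^\star_{\rho'}(G)\ge k$. As in Step 1, a degree at most $n$ dominates for $G$ at a dyadic scale in $[\rho',C\rho']$. So Lemma \ref{l:dom}(c) gives $\N^c_{C\rho'}(G)\ge\ell$ for every type $\star$. On the parts of degree at most $n+1$, the map $G\mapsto F$ has Jacobian $r^{\kappa(n)}$. Proposition \ref{p:loc} and Fubini's theorem prove the claim.

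Summing over $r$ and adding the set $\{r_n\le\rho\}$, we obtain
\begin{equation}\label{e:upper}
M_k^\star(\rho)\lessapprox\rho^{\min(\beta(n,\ell),\kappa(n))},\qquad\text{and}\qquad M_k^\star(\rho)\lesssim\rho^{\kappa(n)}\ \text{ if }\beta(n,\ell)>\kappa(n).
\end{equation}
Next,
\begin{equation}\label{e:gap}
\beta(n,\ell)>\kappa(n)\quad\text{if }\ell\ge n^2-n/2\text{ and }(n,\ell)\ne(2,3).
\end{equation}
Indeed $q\ge3n/2-1$ and $\kappa(n)-\kappa(n-1)=n(n+3)/2$, so
\[
\beta(n,\ell)-\kappa(n)\ge\frac{n^3-16n+12}{6n(n-1)} .
\]
This is positive for $n\ge4$. For smaller $n$, note that $\beta(2,4)=10>7$ and $\beta(3,8)=18>16$. On the other hand, $\beta(n,n^2-n+1)=\kappa(n-1)+(n+1)(n+3)/3\le\kappa(n)$. This proves the upper bounds in \eqref{e:pronic} and \eqref{e:all}.

Let $\star\in\{e,s\}$. Then \eqref{e:upper} gives the exponent $7$ for $k=2,3$ (take $n=2$), the exponent $12$ for $k=4$ and $16$ for $k=5,6,7$ (take $n=3$), and an exponent above $27$ for $k=8,9$ (take $n=4$). For $k\ge10$, take $n\ge4$ with $n(n+1)\le2k\le n(n+3)$. The exponent is then $\kappa(n)>n(n+3)$. It always exceeds $2k$, which is the strong repulsion. The upper bound in \eqref{e:types} follows from this if $\nu=2$, and from \eqref{e:upper} with $n=\nu-1$ otherwise.

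\subsection{Lower bounds in Theorem \ref{t:main}}\label{s:lower}
Let $T_n$ denote the Chebyshev polynomials.

\subsubsection{Lower bounds in \eqref{e:all} and \eqref{e:types}}\label{s:lower1}
Suppose that $G$ has degree $n+1$, norm less than $1$, and $k$ non-degenerate critical points of type $\star$ in $B_1$. If the part of degree at most $n+1$ of $\rho^{-n-1}F(\rho\,\cdot)$ is close to $G$, then $\N^\star_\rho(F)\ge k$. Hence $M_k^\star\gtrsim\rho^{\kappa(n)}$.

The polynomial $T_{n+1}(2x)+T_{n+1}(2y)$ has $n^2$ such points, of which $\lceil n^2/2\rceil$ are extrema. A product of $n+1$ affine forms, whose lines are in general position and cross inside $B_1$, has $n(n+1)/2$ saddles. Small multiples of these give the lower bounds in \eqref{e:all} and \eqref{e:types}, and lower bounds of the stated order in \eqref{e:flat}, \eqref{e:saddle} and \eqref{e:five}.

\subsubsection{Lower bound in \eqref{e:pronic}}
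Give $x$ the weight $w=1+\frac q{n(n-1)}$ and $y$ the weight $1$. We first find $G$ of weighted degree $nw$ such that every function $\mathcal C^2$-close to $G$ on a large disc has at least $k$ critical points there. For $q=n-1$, take $G=T_n(x)+T_{n+1}(y)$. For $q=n$, take
\[
G=(x-x_0)\big(T_{n-1}(x)-T_n(y)\big),\qquad|T_{n-1}(x_0)|<1 .
\]
Its zero set has four unbounded ends and $d=\binom{n-1}2+n$ singular points, all non-degenerate saddles of $G$. By Euler's formula it encloses at least $d-1$ bounded regions. Every nearby function has an extremum in each region, and $2d-1=k$.

After a translation in $x$, the polynomial $G$ lies in the subspace $\mathcal P'\subset\mathcal P$ where the coefficients of $x^{n-1}$ and $x^{n-1}y$ vanish. After multiplying $G$ and $y$ by constants, its part of weight $nw$ is as close to $x^n/2$ as we wish. The map
\begin{equation}\label{e:shear}
\mathcal P'\times\R^2\to\mathcal P,\qquad(H,\alpha,\alpha')\mapsto H(x-\alpha-\alpha'y,y)
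\end{equation}
is a local diffeomorphism at $(x^n/2,0,0)$.

Let $\sigma=c\rho$ with $c$ small. Consider the $H\in\mathcal P'$ whose coefficient of $x^iy^j$ is within $\varepsilon\sigma^{(nw-iw-j)_+}$ of that of $\sigma^{nw}G(x/\sigma^w,y/\sigma)$, for all $(i,j)$. For small $\varepsilon$ they have $k$ critical points in $B_{\rho/4}$. Apply \eqref{e:shear} with $|\alpha|\le\rho/4$ and $|\alpha'|\le c$. We get a subset of $\{F\in\U:\N_\rho^c(F)\ge k\}$ whose volume has the order of $\rho$ to the power \eqref{e:lattice}, that is, $\rho^{\beta(n,k)}$.

\subsubsection{The order six}
Take $n=3$, small constants $\varepsilon'\ll\varepsilon$, and
\[
H=ax^3-\sigma^2x+\varepsilon\rho^4Q(y/\rho)+b_1xy+b_2xy^2+H^\sharp,\qquad\rho^{4/3}\le\sigma\le\rho/10 .
\]
Here $a$ is near $1/2$, and $Q$ is near a fixed quartic with three critical points in $(-\frac1{10},\frac1{10})$. Moreover $|b_1|\le\varepsilon'\rho^3/\sigma$ and $|b_2|\le\varepsilon'\rho^2/\sigma$, and $H^\sharp$ collects the other monomials of degree at least $4$, with coefficients bounded by $\varepsilon'$. In the variables $X=x/\sigma$, $Y=y/\rho$,
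\[
(\sigma^{-2}H_x,\rho^{-3}H_y)=(3aX^2-1,\ \varepsilon Q'(Y))+O(\varepsilon')
\]
in $\mathcal C^1$ norm on bounded sets. So $H$ has six critical points in $B_{\rho/4}$. Using \eqref{e:shear} again,
\begin{equation}\label{e:six}
M_6^c(\rho)\gtrsim\rho\cdot\rho^{3+2+1}\int_{\rho^{4/3}}^{\rho/10}\frac{\rho^5}{\sigma^2}\,\sigma\,d\sigma\asymp\rho^{12}|\ln\rho| .
\end{equation}

\subsection{Proof of \eqref{e:flat}, \eqref{e:saddle} and \eqref{e:five}}
Take $n=\lceil\sqrt k\,\rceil$, $n=\nu$ and $n=3$ respectively. In each case $\beta(n,\ell)>\kappa(n)$ by \eqref{e:gap}. By \eqref{e:shell}, the cone $\{r_n(F/\|F\|)>A\rho\}$ contributes $O(A^{-\eta}\rho^{\kappa(n)})$ to $\E[\N^\star_\rho(\Psi)^{(k)}]$, for some $\eta>0$.

On the complement put $F_j=\rho^{n+1-j}Q_j$ for $j\le n$, and $F_{>n}=\sum_{j>n}F_j$. When $A\rho<1$, the complement is described by $\|Q_j\|\le A^{n+1-j}\|F_{>n}\|$ for $j\le n$. Its contribution is
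\[
\rho^{\kappa(n)}\iint\N_1^\star(Q+F_{n+1}+\rho F_{n+2}+\cdots)^{(k)}\,p_0(F)\,dQ\,dF_{>n}.
\]
The count is bounded and converges a.e.\ to that of $Q+F_{n+1}$, and $p_0(F)\lesssim e^{-c\|F_{>n}\|^2}$. Let $\rho\to0$ by dominated convergence, and then let $A\to\infty$. This gives the constant \eqref{e:const}. It is finite by \eqref{e:upper} and positive by Section \ref{s:lower1}.

\subsection{Proof of \eqref{e:class}}
The orders $4,8,9,15,16,25$ are covered by \eqref{e:flat}, the order $6$ by \eqref{e:six}, and the order $2$ by Remark \ref{r:two}. We have $\kappa(n)-2n^2=n(n-1)(n-5)/6$. The coefficient of $q$ in the second term of $\beta$ is $2,\frac52,\frac{17}6,\frac{63}{20}$ for $n=2,3,4,5$, and it exceeds $2$ for larger $n$. So the upper exponent in \eqref{e:all} exceeds $2k$ at all the other orders, except for
\[
(k,n)=(5,3),\ (10,4),\ (11,4),\ (17,5).
\]
In these four cases $\kappa(n)>2k$. By the summation of Section \ref{s:upper}, it suffices to prove Proposition \ref{p:loc} for $\ell=k$ with some exponent larger than $2k$.

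If $m\le n-1$, Steps 2 to 4 apply with $n-1$ in place of $n$. They give $\beta(n-1,k)=13,\ 24,\ 27,\ 121/3$, which is enough. From now on $m=n$, and we put $\tilde F=F_1+\dots+F_n$.

\subsubsection{A critical value that barely moves}
Every sphere $|z|=t$ of $\C^2$ with $2\rho\le t\le3\rho$ contains a point where $|\nabla F|\le|\nabla(F-\tilde F)|\lesssim\rho^n$. Otherwise, by Rouch\'e's theorem in $\C^2$, $\nabla\tilde F$ would have at least $k>(n-1)^2$ isolated zeros counted with multiplicity, against B\'ezout's theorem.

Choose this point semialgebraically in $t$, and restrict to an interval of length $\gtrsim\rho$ on which its real coordinates are continuous and monotone. We get an arc $\gamma$ of length $O(\rho)$ whose ends are $\gtrsim\rho$ apart. On $\gamma$ we have $|\nabla F|\lesssim\rho^n$, and so $F=\omega+O(\rho^{n+1})$ for some $\omega\in\C$. We choose the coordinates so that the ordinates of the two ends are also $\gtrsim\rho$ apart.

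Let $(x,y)\in\gamma$, and let $x'$ be the zero of $F_x(\cdot,y)$ nearest to $x$. By \eqref{e:near}, $|x-x'|\lesssim\rho$. Factorising $F_x(\cdot,y)$ shows that $|F_x(\cdot,y)|\le2^D|F_x(x,y)|$ on the segment $[x,x']$. Hence $F(x',y)=\omega+O(\rho^{n+1})$.

Let $\sum_ie_i(y)\lambda^i$ be the monic polynomial whose roots are the numbers $u-\omega$, where $u$ runs over all complex critical values of $F(\cdot,y)$. The $e_i$ are polynomials of bounded degree, and the least modulus of a root is comparable to $\min_{i\ge1}|e_0/e_i|^{1/i}$. Remove from $\{|y|\le3\rho\}$ the discs of radius $c\rho$ around the zeros of the non-zero $e_i$. On what is left, each $|e_i|$ varies by a bounded factor. For small $c$, what is left contains the ordinate of a point of $\gamma$, so the least root is $O(\rho^{n+1})$ on all of it. It also contains half of $(-\rho,\rho)$, and we choose the lines of Step 2 there. We can thus add to $\Omega_j$ the condition
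\begin{equation}\label{e:deep}
\text{some critical values of }P_j\text{ and }P_0\text{ differ by }O(\rho^{n+1}).
\end{equation}
Given everything else, \eqref{e:deep} confines the constant term of $P_j$ to a set of length $O(\rho^{n+1})$. In particular
\begin{equation}\label{e:deep2}
\PP_j(\Omega_j)\lessapprox\rho^{n+1-j}.
\end{equation}

\subsubsection{The orders $11$ and $17$}
For $j=1,2$, use Lemma \ref{l:LL}(b) if $V(P_j)\ge v$, and Lemma \ref{l:LL}(c) with \eqref{e:deep} otherwise. This gives
\[
\PP_j(\Omega_j)\lessapprox\rho^{-j(n-1)}\big(\rho^{k+n-1}/v+\rho^{n+1}v^{\frac{n+1}{n-1}}\big).
\]
The two terms agree at $v=\rho^{(k-2)(n-1)/(2n)}$, so this value can replace $v_*$ in the summation following \eqref{e:v}. The first three lines then contribute the exponent
\[
2k-n+2-\frac{(n-3)(k-2)}{2n},
\]
which is $9,\ 17,\ \frac{151}8,\ 28$ in our four cases. For $k=11$ and $k=17$, use \eqref{e:node} with $j=3$ and $s=n-2$, and use \eqref{e:deep2} for $4\le j\le n$. The totals are
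\[
\tfrac{151}8+\tfrac{13}6+1=22+\tfrac1{24},\qquad28+\tfrac{18}5+2+1=34+\tfrac35,
\]
as required.

\subsubsection{The orders $5$ and $10$}
Here \eqref{e:deep2} for $3\le j\le n$ brings the total to exactly $2k$, so any further positive power of $\rho$ will do. Fix a small $\tau>0$. A degree $m_2\in[2,n]$ dominates at a scale $t_2\asymp\rho^{1-\tau}$. We take coordinates that are also adapted to $F_{m_2}$.

\emph{Case $m_2<n$, $k=10$.} One of the three points $x_i(y_0)$ has modulus larger than $t_2$, and another has modulus $O(\rho)$. The two shorter sides of their triangle therefore have product $\lesssim V(P_0)/t_2$. By \eqref{e:star} below, the first bound in \eqref{e:v} improves to $\rho v^2/t_2\asymp\rho^\tau v^2$. The first three lines now contribute $\tau+2\cdot13-9=17+\tau$.

\emph{Case $m_2<n$, $k=5$.} For $|y|<c_1t_2$ and $0\le\lambda\le1$, the restriction of $\tilde F+\lambda(F-\tilde F)$ to the line of ordinate $y$ has exactly one critical point in $|x|\le t_2$, and it is simple. Let $u(y)$ and $\tilde u(y)$ be the critical values for $\lambda=1$ and $\lambda=0$. They are holomorphic, and differentiating in $\lambda$ gives $|u-\tilde u|\lesssim t_2^4$. So $|u^{(4)}-\tilde u^{(4)}|\lesssim1$ on the disc $|y|\le c_1t_2/2$.

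Since $\tilde F$ is a cubic containing $x^3$, the function $\tilde u$ is a cubic polynomial plus a multiple of $\Delta^{3/2}$, where $\Delta(y)$ is the discriminant of $\tilde F_x(\cdot,y)$. As $\deg\Delta\le2$, a direct computation shows that $(\Delta^{3/2})^{(4)}$ is a constant multiple of $\Delta^{-5/2}$. Also $\Delta$ has no zero in $|y|<c_1t_2$. Hence $|\tilde u^{(4)}|$ varies by a bounded factor on $|y|\le c_1t_2/2$.

The function $u'$ is real on $(-\rho,\rho)$ and has five zeros there, so $u^{(4)}$ vanishes somewhere in this interval. It follows that $|u^{(4)}|\lesssim1$ on the whole disc $|y|\le c_1t_2/2$. On $(-\rho,\rho)$ we deduce $|u^{(6)}|\lesssim t_2^{-2}$, and then $|u'|\lesssim\rho^5t_2^{-2}$. So \eqref{e:deep} holds with $\rho^{4+2\tau}$, and the line $j=3$ gains $\rho^{2\tau}$.

\emph{Case $m_2=n$.} Fix $F_{n+1}$ as well, and put $g=\rho^{-n}\tilde F(\rho\,\cdot)$. Then $d\tilde F=\rho^{\kappa(n-1)}dg$, and the coefficients of $g$ are $O(A)$ with $A=\rho^{-n\tau}$. Given $g_x$, condition \eqref{e:deep} for $1\le j\le n$ confines the coefficients of $y,\dots,y^n$ in $g$ to a set of measure $\lessapprox\rho^n$. Since $\kappa(n-1)+n=2k$, it remains to confine $g_x$ to a set whose measure is a positive power of $\rho$.

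Let $Z(y)$ be the resultant in $x$ of $g_x$ and $g_y$, both regarded as having degree $n-1$. On $\rho^{-1}\gamma$ we have $|\nabla g|\lesssim\rho$, so $|Z|\lesssim\rho A^C$ at the ordinates of this arc. These form a bounded connected set of diameter $\gtrsim1$. By Lagrange interpolation, all coefficients of $Z$ are $O(\rho A^C)$.

Suppose that $Z\equiv0$ for a complex $g$ containing $x^n$. Then $g_x$ and $g_y$ have a common factor. If $g_x$ were irreducible, then $g_y=\lambda g_x$ for a constant $\lambda$, so $g$ would be a polynomial in $x+\lambda y$. As $n\ge3$, this makes $g_x$ reducible after all. Reducible polynomials lie in a proper algebraic subset. Hence some non-zero polynomial $\Xi$ in the coefficients of $g_x$ vanishes whenever $Z\equiv0$.

By the Nullstellensatz, a power $\Xi^N$ lies in the ideal generated by the coefficients of $Z$. Thus $|\Xi(g_x)|^N\lesssim\rho A^C$. The part of a cube of side $O(A)$ where $|\Xi|\le\varepsilon$ has measure $\lesssim A^C\varepsilon^{1/\deg\Xi}$. So $g_x$ lies in a set of measure $\lesssim A^{C}\rho^{\eta}$, where $C$ and $\eta>0$ do not depend on $\tau$. Taking $\tau$ small completes the proof of \eqref{e:class}.

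\subsection{Proof of Lemma \ref{l:LL}}\label{s:last}
Ordered lexicographically, the $x_i$ are semialgebraic functions of the coefficients. There are boundedly many labellings, so we fix one.

Consider (a) and (b). If some factor $|P(x_i)-\omega_i|$ is smaller than $\delta^{m^2}$, then $p_0$ is confined to a set of length $O(\delta^{m^2})$, which is negligible. The rest splits into $\lessapprox1$ classes on which $|P(x_i)-\omega_i|\asymp\eta_i$, with $\prod_i\eta_i\lesssim\delta^{m(m-1)}$.

Let $I$ be a set of $s$ indices. Since $P'(x_i)=0$, the map $(p_0,\dots,p_{s-1})\mapsto(P(x_i)-\omega_i)_{i\in I}$ has the Jacobian matrix $(x_i^l)$. Its determinant has modulus $V_I=\prod_{i<j,\ i,j\in I}|x_i-x_j|$. For $s=m-1$, Lemma \ref{l:jac} gives (b).

Where $V(P)\ge\delta^{\binom{m-1}2}$, the geometric mean over all $I$ of $V_I^{-1}\prod_{i\in I}\eta_i$ is
\[
\lesssim\delta^{ms-\binom s2}=\delta^{\sum_{0\le i<s}(m-i)} .
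\]
Split according to a set $I$ that satisfies this bound, and apply Lemma \ref{l:jac}. This proves (a) on that part. On the other part, note that some factor is at most $\delta^m$, which confines $p_0$ to a set of length $O(\delta^m)$. This settles $s=1$, and in particular $m=2$. For $s\ge2$ it reduces (a) to (c).

For (c), let $\zeta_1,\dots,\zeta_{m-2}$ be the zeros of $P''$ in the disc. By the definition of $\mathcal K_m$,
\[
V(P)^2\asymp\prod_i|P''(x_i)|\asymp\prod_{i,l}|x_i-\zeta_l|\asymp\prod_l|P'(\zeta_l)| .
\]
So $P'\in\mathcal K_{m-1}$ satisfies $\prod_l|P'(\zeta_l)|\lesssim\delta^{(m-1)(m-2)}$. Thus (c) follows from (a) for the pair $(m-1,s-1)$, and (a) and (c) hold by induction on $m$.

For (d), we may assume that $|x_1|\le\sigma$. We have $\partial x_i/\partial p_l=-lx_i^{l-1}/P''(x_i)$, so the map $(p_1,\dots,p_{m-1})\mapsto(x_i)_i$ has Jacobian of modulus $\asymp1/V(P)$. For any index $i_0$, the same is true of the map to $(x_1,(x_i-x_{i_0})_{i\ne i_0})$. Split dyadically according to the distances $|x_i-x_{i_0}|$, putting those below $\theta$ in one class. Lemma \ref{l:jac} gives
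\begin{equation}\label{e:star}
\Big|\Big\{V(P)\le v,\ |x_1|\le\sigma,\ \prod_{i\ne i_0}|x_i-x_{i_0}|\le\theta\Big\}\Big|\lesssim\sigma v\theta\ln^C(2+1/\theta).
\end{equation}
The geometric mean over $i_0$ of these products is $V(P)^{2/(m-1)}$. So one of them is at most $\delta^{m-2}$, and \eqref{e:star} with $v=\delta^{\binom{m-1}2}$ and $\theta=\delta^{m-2}$ proves (d). \qed

\end{document}
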